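\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{{\bf A}}
\def\PP{{\bf P}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Ar{{\rm Ar}}
\def\Prob{{\rm Prob}}
\def\dd{{\rm d}}
\newcommand{\cf}{{\it cf.\/}\ }

\begin{document}

\title[Dickson polynomials and nodes]{Dickson polynomials and nodes on projective hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In this paper we construct hypersurfaces with many nodes in complex projective spaces of large dimension. Let $\mu_n(d)$ be the maximal number of nodes (ordinary double points) on a hypersurface of degree $d$ in $\PP^n$ with no other singularities. Varchenko \cite{V} proved the bound conjectured by Arnold
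\[
\mu_n(d)\le \Ar_n(d):=\#\Big\{(k_0,\ldots,k_n)\in\{1,\ldots,d-1\}^{n+1}~\Big\vert~\sum k_i=\Big\lfloor\frac{nd}{2}\Big\rfloor+1\Big\}.
\]
For fixed $d\ge3$ this bound has the correct order of magnitude in $n$, as Chmutov's sums of Chebyshev polynomials show (\cf\cite{AGV}). The remaining problem is the size of the constant
\[
\rho(d)=\liminf_{n\to\infty}\frac{\mu_n(d)}{\Ar_n(d)}.
\]
Chmutov's hypersurfaces give $\rho(d)\ge\rho_0(d)$, where
\[
\rho_0(d)=\frac{1}{\sqrt3}\quad\text{for $d$ even},\qquad
\rho_0(d)=\frac{\sqrt{d(d-2)}}{\sqrt3\,(d-1)}\quad\text{for $d$ odd}.
\]
Kalker \cite{Ka} proved that $\rho(3)=1$, and Goryunov's quartics \cite{G} reach about $86\%$ of the upper bound. For $d\ge5$ the best constructions known to us are sums of polynomials in two variables. They use regular pentagons when $d=5$ (\cf\cite{SLS}), and the folding polynomials of type $B_2$, following Labs \cite{L}, when $d\ge6$. Schmidt, Labs and van Straten \cite{SLS} studied quintics with the permutation symmetry that is so effective in degrees three and four. Among the dimensions they tested, this improved on the pentagons only for $n=4$ and $n=8$.

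We improve the lower bound for $\rho(d)$ in every degree $d\ge5$. We prove (\cf theorem~\ref{main}) that
\[
\rho(d)\ge\frac{d^2-d+1}{(d-1)^2}\,\rho_0(d),\qquad\text{and}\qquad \rho(6)\ge\frac54\,\rho_0(6).
\]
For quintics the constant rises from $0.707$ to $0.733$, and for sextics from $0.637$ to $0.721$. The simplest of our hypersurfaces have a closed formula for their number of nodes, and they give new bounds in small dimension as well. For example (\cf corollary~\ref{threefolds})
\[
\mu_4(6)\ge285,\qquad\mu_4(7)\ge567,\qquad\mu_4(8)\ge1036,
\]
with all the nodes real. The constructions of Chmutov \cite{C} and Escudero \cite{E} give $283$, $566$ and $1029$.

The homogenized Chebyshev polynomial involves the homogenizing variable $x_0$ only through its square: it is the Dickson polynomial $D_d(x,x_0^2)$. We replace $x_0^2$ by a quadratic form $q$ in $m$ variables and add a form $G$ of degree $d$ in the same variables. Up to sign, $G$ can have as many as $1+(d-1)+\cdots+(d-1)^{m-1}$ critical points on the quadric $q=1$. The $m-1$ Chebyshev polynomials which it replaces have only $(d-1)^{m-1}$. When $n$ is large all these critical points contribute equally to the number of nodes, provided that the critical values of $G$ are \emph{rational}. The problem is thus reduced to finding forms with this arithmetic property.

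Comparing a form with a power of a quadratic form is a classical device. It appears in Barth's sextic \cite{B} and in Goryunov's quartics, and for $n=3$ our formula returns the number of nodes known from the surfaces of Kreiss \cite{Kr}. We claim no new bound for $n\le3$ or for $d\le4$.

Our results do not determine $\rho(d)$, which remains unknown for every $d\ge4$. We do determine how far the construction can go when $m=o(n)$, exactly for sextics and up to a factor $1-(d-1)^{-3}$ in the other degrees (\cf theorem~\ref{limit}).\vspace{.1in}

The paper is arranged as follows. Section~\ref{s1} reviews the earlier constructions and computes their constants. In section~\ref{s2} we define our hypersurfaces and describe their singular points. Sections~\ref{s3} and \ref{s4} provide the forms $G$. The asymptotic count is in section~\ref{s5}, and the upper bound for the construction is in section~\ref{s6}.

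\section{Sums of polynomials with few critical values.}\label{s1}

We begin by fixing the notation and recalling the hypersurfaces with which ours will be compared. Throughout the paper $d\ge3$ is fixed, and
\[
a=\Big\lfloor\frac d2\Big\rfloor,\qquad b=\Big\lfloor\frac{d-1}2\Big\rfloor,\qquad \sigma=\frac{\sqrt{ab}}{d-1}.
\]
Thus $a+b=d-1$ and $\sigma\le\frac12$.

The Dickson polynomial $D_d(x,s)\in\Z[x,s]$ is defined by $D_d(u+v,uv)=u^d+v^d$ (\cf\cite{LMT}). It is weighted homogeneous of degree $d$ if $x$ has weight one and $s$ has weight two, and
\begin{equation}\label{expansion}
D_d(x,s)\equiv x^d-d\,s\,x^{d-2}\pmod{s^2}.
\end{equation}
We put $P(x)=D_d(x,1)$. This is the Chebyshev polynomial, normalized by $P(2\cos\theta)=2\cos d\theta$.

\begin{lem}\label{cheb}
The polynomial $P$ has $d-1$ critical points, all real and non-degenerate. It takes the value $-2$ at $a$ of them and the value $2$ at the other $b$.
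\end{lem}
\begin{proof}
The $d-1$ distinct numbers $2\cos(j\pi/d)$, $1\le j\le d-1$, are roots of $P'$, and the corresponding values of $P$ are $2(-1)^j$.
\end{proof}

We write $\Xi$ for the set of these critical points. The asymptotic estimates below use the local limit theorem in the following form.

\begin{lem}\label{llt}
Let $Y$ be a bounded integer-valued random variable with variance $V$, which takes two consecutive values with positive probability. Let $S_l$ be the sum of $l$ independent copies of $Y$. If the integers $j_l$ stay at bounded distance from the mean of $S_l$, then
\[
\Prob(S_l=j_l)\sim(2\pi Vl)^{-1/2}\qquad(l\to\infty).
\]
\end{lem}
\begin{proof}
See \cite{F}, section~XV.5.
\end{proof}

Taking $Y$ uniform on $\{1,\ldots,d-1\}$, so that $V=d(d-2)/12$, one obtains
\[
\Ar_n(d)\sim(d-1)^{n+1}\sqrt{\frac{6}{\pi d(d-2)n}}.
\]
Chmutov's hypersurfaces have affine equations $\sum_{i=1}^n(-1)^iP(x_i)=c$, with $c=0$ for $n$ even and $c=2$ for $n$ odd. Their nodes are the points of $\Xi^n$ which satisfy the equation. For $\xi,\xi'$ independent and uniform on $\Xi$, the variable
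\begin{equation}\label{Y}
Y=\tfrac14\big(P(\xi)-P(\xi')\big)
\end{equation}
takes the values $-1,0,1$, with mean $0$ and variance $2\sigma^2$. By lemma~\ref{llt} the number of nodes is asymptotic to
\[
C_n(d):=\frac{(d-1)^n}{\sigma\sqrt{2\pi n}},
\]
and
\begin{equation}\label{rho0}
\lim_{n\to\infty}\frac{C_n(d)}{\Ar_n(d)}=\sqrt{\frac{d(d-2)}{12\,ab}}=\rho_0(d).
\end{equation}

Now let $R$ be a polynomial of degree $d$ in two variables, with $(d-1)^2$ non-degenerate critical points and critical values $-1,0,1$. Let $V$ be the variance of its value at a random critical point. For $n$ even, the alternating sum of $n/2$ copies of $R$ in separate variables defines a hypersurface whose number of nodes is asymptotic to
\begin{equation}\label{plane}
\sigma\sqrt{2/V}\cdot C_n(d).
\end{equation}
This construction goes back to Givental and Hirzebruch (\cf\cite{SLS}). Two choices of $R$ concern us.

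For $d=5$ one takes the product of the sides of a regular pentagon. Suitably normalized, it takes the values $-1,0,1$ at $5$, $10$ and $1$ critical points respectively. Then $V=5/16$, and the factor in \eqref{plane} is $\sqrt{8/5}$.

For general $d$ one takes the folding polynomial of type $B_2$ (\cf\cite{L}), which up to normalization is given by $R(x+y,xy)=\frac14P(x)P(y)$. Its zero set consists of $d$ lines, which meet in $\binom d2$ points. The other critical points are the unordered pairs of distinct elements of $\Xi$. The value $-1$ occurs $ab$ times and the value $1$ occurs $\binom a2+\binom b2$ times. These two numbers have sum $\binom{d-1}2$ and differ by at most $(d-1)/2$. With $\epsilon=1/(d-1)$ this gives $2V\ge1-\epsilon-\epsilon^2/2$. For $d\ge5$ one has
\[
(1+\epsilon)^2\Big(1-\epsilon-\frac{\epsilon^2}2\Big)=1+\epsilon-\frac32\epsilon^2-2\epsilon^3-\frac12\epsilon^4>1,
\]
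so the factor in \eqref{plane} satisfies
\begin{equation}\label{B2}
\sigma\sqrt{2/V}\le\frac1{\sqrt{2V}}<\frac d{d-1}.
\end{equation}

\section{The Dickson hypersurfaces.}\label{s2}

In this section we attach a series of hypersurfaces to a pair of forms, and we determine their singular points.

Let $q$ be a non-degenerate quadratic form and $G$ a form of degree $d$, both in the variables $t=(t_1,\ldots,t_m)$. We denote by $Q\subset\A^m$ the smooth affine quadric $q=1$.

\begin{defn}\label{adm}
The pair $(G,q)$ is \emph{admissible} if
\begin{itemize}
\item[(i)] every critical point of $G\vert_Q$ is non-degenerate;
\item[(ii)] the differential $\dd G$ does not vanish at any $t\ne0$ with $q(t)=0$.
\end{itemize}
We then write $\Gamma$ for the finite set of critical points of $G\vert_Q$. The numbers $G(t)$, $t\in\Gamma$, are the \emph{critical values} of the pair.
\end{defn}

Given non-zero complex numbers $c_1,\ldots,c_k$, consider the form of degree $d$
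\begin{equation}\label{F}
F(t,x)=G(t)+\sum_{i=1}^kc_i\,D_d\big(x_i,q(t)\big).
\end{equation}
It defines a hypersurface $X\subset\PP^n$, where $n=m+k-1$. We call $X$ a \emph{Dickson hypersurface}.

\begin{prop}\label{sing}
If $(G,q)$ is admissible, then all the singular points of $X$ are nodes. They are the points $(t:\xi_1:\ldots:\xi_k)$ with
\begin{equation}\label{level}
t\in\Gamma,\qquad\xi_1,\ldots,\xi_k\in\Xi,\qquad G(t)+\sum_{i=1}^kc_iP(\xi_i)=0,
\end{equation}
and their number is half the number of solutions of \eqref{level}.
\end{prop}
\begin{proof}
Suppose that $(t:x)$ is a singular point with $q(t)=0$. By \eqref{expansion} we have $\partial F/\partial x_i=d\,c_ix_i^{d-1}$ at this point. Hence $x=0$ and $t\ne0$. Since $d\ge3$, the derivative $\partial D_d/\partial s$ vanishes at $(0,0)$, so $\partial F/\partial t_j=\partial G/\partial t_j$ at $(t,0)$ for every $j$. This contradicts (ii).

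It remains to study $X$ in the open set $U=\{q\ne0\}$ of $\PP^n$. The natural map $Q\times\A^k\to U$ is the quotient by the free involution $(t,x)\mapsto(-t,-x)$, so it is an \'etale double cover. The inverse image of $X$ is the zero scheme of the function
\[
f(t,x)=G\vert_Q(t)+\sum_{i=1}^kc_iP(x_i).
\]
The variables in $f$ are separated. Its critical set is therefore $\Gamma\times\Xi^k$, and its Hessian at a critical point is block diagonal. Each block is non-degenerate, by (i) and lemma~\ref{cheb}. Hence the singular points of $f=0$ are the solutions of \eqref{level}, and they are nodes. Exactly two of them lie above each singular point of $X$.
\end{proof}

\section{A binary form and counting nodes.}\label{s3}

We first take $m=2$. In this case the nodes can be counted exactly, and they are all real.

Let $n\ge2$, and assume that at least one of $n$ and $d$ is even. Put $h=\lfloor n/2\rfloor$, $q=uv$ and
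\[
G(u,v)=\begin{cases}u^d+v^d&\text{if $n$ is even},\\ u^d+v^d+2(uv)^{d/2}&\text{if $n$ is odd}.\end{cases}
\]
Let $X_{n,d}\subset\PP^n$ be the hypersurface
\begin{equation}\label{Xnd}
G(u,v)+\sum_{i=1}^{n-h}D_d(x_i,uv)-\sum_{i=n-h+1}^{n-1}D_d(x_i,uv)=0.
\end{equation}
We write $[z^h]\,\phi(z)$ for the coefficient of $z^h$ in a polynomial $\phi$.

\begin{thm}\label{binary}
The hypersurface $X_{n,d}$ has exactly
\[
N_n(d)=\frac d2\,[z^h]\,(1+z)(a+bz)^{n-h}(b+az)^{h-1}
\]
singular points, and they are nodes. In the coordinates $y_0,y_1,x_1,\ldots,x_{n-1}$, where $u=y_0+\sqrt{-1}\,y_1$ and $v=y_0-\sqrt{-1}\,y_1$, its equation has integer coefficients and all its nodes are real.
\end{thm}
\begin{proof}
On the conic $uv=1$ we have $G=u^d+u^{-d}+2(n-2h)$. The critical points are the $2d$ solutions of $u^{2d}=1$, and they are non-degenerate. The function $u^d+u^{-d}$ takes each of the values $2$ and $-2$ at $d$ of them. The form $G$ does not vanish at any non-zero point with $uv=0$, so by Euler's relation neither does $\dd G$. Hence the pair $(G,q)$ is admissible.

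The left side of the equation in \eqref{level} is the sum of the constant $2(n-2h)$ and of $n$ terms equal to $\pm2$. It vanishes if and only if exactly $h$ of these terms are positive. Mark a positive term by $z$. Then $u^d+u^{-d}$ has generating polynomial $d(1+z)$. By lemma~\ref{cheb}, a term $P(\xi_i)$ has generating polynomial $a+bz$, and a term $-P(\xi_i)$ has $b+az$. The formula now follows from proposition~\ref{sing}.

Finally, $uv$ and $u^d+v^d$ belong to $\Z[y_0,y_1]$. At a point of $\Gamma$ we have $v=\bar u$, so $y_0$ and $y_1$ are real. The elements of $\Xi$ are real as well.
\end{proof}

\begin{rem}
If $d$ is odd and $n$ is even, then
\[
N_n(d)=\frac d{d-1}\binom n{n/2}\Big(\frac{d-1}2\Big)^n.
\]
This is exactly $d/(d-1)$ times the number of nodes of Chmutov's hypersurface. For $n=3$ and $d=2a$ one finds $N_3(d)=a^2(3a-2)$, which gives the classical numbers $16$, $63$, $160$, $325,\ldots$ (\cf\cite{Kr}).
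\end{rem}

\begin{cor}\label{threefolds}
There are real threefolds in $\PP^4$ of degrees $6$, $7$ and $8$ whose singular loci consist of $285$, $567$ and $1036$ real nodes respectively.
\end{cor}
\begin{proof}
The polynomial $(a+bz)^2(b+az)$ has extreme coefficients $a^2b$ and $ab^2$, and the sum of its four coefficients is $(d-1)^3$. Therefore
\[
N_4(d)=\binom d2\big((d-1)^2-ab\big).
\]
For $d=6,7,8$ this equals $15\cdot19$, $21\cdot27$ and $28\cdot37$.
\end{proof}

For instance, the sextic is
\[
u^6+v^6+D_6(x_1,uv)+D_6(x_2,uv)-D_6(x_3,uv)=0,
\]
where $D_6(x,s)=x^6-6sx^4+9s^2x^2-2s^3$.

Chmutov's threefolds \cite{C} are defined by the difference of two folding polynomials of type $A_2$. In degrees $6$, $7$, $8$ their numbers of nodes are
\[
15^2+6^2+4^2=277,\quad21^2+10^2+5^2=566,\quad28^2+14^2+7^2=1029.
\]
Escudero's variant \cite{E}, defined when $3$ divides $d$, raises the first number to $283$. For large $d$ these threefolds have more nodes than $X_{4,d}$.

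In higher dimension the relevant comparison is with the alternating sum of $n/2$ polynomials of type $B_2$. Its number of nodes is obtained from the multiplicities given in section~\ref{s1}.
\[
\begin{array}{|c||r|r||r|r|}
\hline
d&B_2,\ n=6&N_6(d)&B_2,\ n=8&N_8(d)\\ \hline\hline
6&5655&5955&122881&130425\\ \hline
7&16443&17010&515646&535815\\ \hline
8&40600&42364&1732897&1817452\\ \hline
\end{array}
\]

\section{Two families of forms with rational critical values.}\label{s4}

The binary form gains a factor $d/(d-1)$ over Chmutov's hypersurfaces. For quintics this is still less than the factor $\sqrt{8/5}$ of the pentagons. In this section we construct admissible pairs in more variables.

The first construction works in every degree. It realizes $Q$ as a double cover of the plane, branched along a conic on which $P(x)+P(y)$ has only two critical values. Choose a real number $\lambda>1$ with $\lambda^d+\lambda^{-d}=14$. In the three variables $u,v,z$ put
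\begin{gather}
x=u+v,\qquad y=\lambda u+\lambda^{-1}v,\qquad q=uv+z^2,\notag\\
G=D_d(x,q)+D_d(y,q).\label{tern}
\end{gather}

\begin{prop}\label{ternary}
The pair \eqref{tern} is admissible. It has $2(d^2-d+1)$ critical points, and its critical values lie in $\{0,\pm4,\pm8\}$.
\end{prop}
\begin{proof}
Since $\lambda^2\ne1$, the functions $x,y$ are linear coordinates on the $(u,v)$-plane. The projection $Q\to\A^2$ is the double cover $z^2=1-uv$, branched along the conic $C=\{uv=1\}$. The function $G\vert_Q$ is the pull-back of $g=P(x)+P(y)$. By lemma~\ref{cheb}, $g$ has $(d-1)^2$ critical points, all non-degenerate, with values in $\{0,\pm4\}$.

The definition of $D_d$ gives
\begin{equation}\label{slice}
G(u,v,0)=\alpha u^d+\beta v^d,\qquad\alpha=1+\lambda^d,\quad\beta=1+\lambda^{-d},
\end{equation}
and $\alpha\beta=16$. In particular $g\vert_C=g_0(u):=\alpha u^d+\beta u^{-d}$. The critical points of $g_0$ are the $2d$ solutions of $u^{2d}=\beta/\alpha$. They are non-degenerate, with values $\pm2\sqrt{\alpha\beta}=\pm8$. A critical point of $g$ lying on $C$ would be critical for $g_0$, and this is excluded by the values just found. So $g$ has no critical point on $C$. Consequently $G\vert_Q$ has exactly $2(d-1)^2$ critical points with $z\ne0$, all non-degenerate.

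Near a point of $C$ we use the coordinates $u$ and $w=1-uv$ on the plane, and write $g=g_0(u)+w\,g_1(u,w)$. Then $u,z$ are local coordinates on $Q$, and
\[
G\vert_Q=g_0(u)+z^2g_1(u,z^2).
\]
The point $(u,0)$ is critical if and only if $g_0'(u)=0$. The Hessian there is diagonal, with entries $g_0''(u)$ and $2g_1(u,0)$. The first is non-zero. So is the second, because otherwise $g$ would have a critical point on $C$. This proves (i), and the number of critical points is $2(d-1)^2+2d=2(d^2-d+1)$.

To check (ii), take a non-zero point with $q=0$. If $z=0$, then exactly one of $u,v$ vanishes. Thus $G\ne0$ by \eqref{slice}, and $\dd G\ne0$ by Euler's relation. If $z\ne0$, then $\dd x$, $\dd y$, $\dd q$ are linearly independent, and \eqref{expansion} gives
\[
\frac1d\,\dd G=x^{d-1}\dd x+y^{d-1}\dd y-(x^{d-2}+y^{d-2})\,\dd q.
\]
This can vanish only if $x=y=0$. But then $u=v=0$ and $q=z^2\ne0$.
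\end{proof}

In degree six the number of variables can be arbitrary.

\begin{prop}\label{sextic}
Let $d=6$ and $m\ge2$. The pair
\[
G=\sum_{i=1}^m4^{-i}t_i^6,\qquad q=\sum_{i=1}^mt_i^2
\]
is admissible. It has $(5^m-1)/2$ critical points, and its critical values are rational.
\end{prop}
\begin{proof}
Condition (ii) holds because $\dd G$ vanishes only at the origin. A point $t\in Q$ is critical when $\dd G=\nu\,\dd q$ for some $\nu$, and Euler's relation forces $\nu=3G(t)$. The equations are therefore
\[
4^{-i}t_i^5=G(t)\,t_i,\qquad1\le i\le m.
\]
Let $I=\{i~\vert~t_i\ne0\}$, which is not empty. For $i\in I$ we get $t_i^4=4^iG(t)$. So $G(t)\ne0$, and $t_i^2=\varepsilon_i2^i\tau$ with $\tau^2=G(t)$ and $\varepsilon_i=\pm1$. The equation $q=1$ becomes $\tau L=1$, where $L=\sum_{i\in I}\varepsilon_i2^i$. Thus
\begin{equation}\label{points}
t_i^2=\frac{\varepsilon_i2^i}L\quad(i\in I),\qquad t_i=0\quad(i\notin I),\qquad G(t)=\frac1{L^2}.
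\end{equation}
Conversely, a non-empty signed sum of distinct powers of two is never zero. Hence \eqref{points} defines critical points for every non-empty $I$ and every choice of signs. Two different choices of signs give the same squares $t_i^2$ exactly when they are opposite. A set $I$ with $j$ elements therefore contributes $2^{j-1}\cdot2^j$ points, and
\[
\#\Gamma=\frac12\sum_{j=1}^m\binom mj4^j=\frac{5^m-1}2.
\]

The Hessian of $G\vert_Q$ at $t\in\Gamma$ is the restriction of the Hessian of $G-\nu q$ to the tangent space $t^\perp$. The latter Hessian is diagonal, with entries $30\cdot4^{-i}t_i^4-6G(t)$. These equal $24G(t)$ for $i\in I$ and $-6G(t)$ for $i\notin I$. The tangent space is the orthogonal sum of $t^\perp\cap\C^I$ and of the span of the coordinate vectors outside $I$. On each summand the Hessian is a non-zero multiple of $q$. The form $q$ is non-degenerate on both summands, since $q(t)=1$. This proves (i).
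\end{proof}

\section{The asymptotic number of nodes.}\label{s5}

We now fix the pair $(G,q)$ and let the number of Dickson polynomials grow. The size of the critical values no longer matters, as long as they are rational.

\begin{prop}\label{gain}
Let $(G,q)$ be an admissible pair in $m$ variables with rational critical values. Then for every $n\ge m$ there is a nodal Dickson hypersurface of degree $d$ in $\PP^n$ such that, as $n\to\infty$, its number of nodes is asymptotic to
\[
\frac{\#\Gamma}{2(d-1)^{m-1}}\cdot C_n(d).
\]
\end{prop}
\begin{proof}
Multiplying $G$ by a positive integer changes neither $\Gamma$ nor the admissibility. So we may assume that all the critical values lie in $4\Z$. Write $k=n-m+1=2l+r$, with $r\in\{0,1\}$. In \eqref{F} take $c_i=(-1)^{i-1}$ for $i\le2l$, and take $c_k=2$ if $r=1$.

Fix $t\in\Gamma$, and if $r=1$ fix also $\xi_k\in\Xi$. There are $(d-1)^r\,\#\Gamma$ such choices. Since $G(t)\in4\Z$ and $2P(\xi_k)=\pm4$, the equation in \eqref{level} takes the form
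\[
\sum_{i=1}^l\tfrac14\big(P(\xi_{2i-1})-P(\xi_{2i})\big)=j,
\]
where $j$ is an integer in a finite set independent of $n$. It has $(d-1)^{2l}\,\Prob(S_l=j)$ solutions, where $S_l$ is the sum of $l$ independent copies of the variable \eqref{Y}. By lemma~\ref{llt},
\[
\Prob(S_l=j)\sim\frac1{\sqrt{4\pi\sigma^2l}}\sim\frac1{\sigma\sqrt{2\pi n}}.
\]
Summing over the choices and applying proposition~\ref{sing}, we find that the number of nodes is asymptotic to
\[
\frac{\#\Gamma\cdot(d-1)^{n-m+1}}{2\sigma\sqrt{2\pi n}},
\]
as claimed.
\end{proof}

\begin{thm}\label{main}
For every $d\ge3$,
\[
\liminf_{n\to\infty}\frac{\mu_n(d)}{\Ar_n(d)}\ge\frac{d^2-d+1}{(d-1)^2}\,\rho_0(d).
\]
Moreover
\[
\liminf_{n\to\infty}\frac{\mu_n(6)}{\Ar_n(6)}\ge\frac5{4\sqrt3}.
\]
For every $d\ge5$ these constants are strictly larger than those of the constructions in section~\ref{s1}.
\end{thm}
\begin{proof}
The first inequality follows from propositions~\ref{ternary} and \ref{gain}, together with \eqref{rho0}. For $d=6$, proposition~\ref{sextic} gives in the same way
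\[
\rho(6)\ge\frac{5^m-1}{4\cdot5^{m-1}}\cdot\frac1{\sqrt3}
\]
for every $m\ge2$, and we let $m$ tend to infinity.

For the last assertion, note that $(d^2-d+1)/(d-1)^2>d/(d-1)$. By \eqref{B2} this takes care of the Chebyshev polynomials and of the polynomials of type $B_2$. For the pentagons one has $(21/16)^2=441/256>8/5$.
\end{proof}

The following table lists the lower bounds for $\rho(d)$, truncated to three decimals. The middle row refers to the pentagons for $d=5$ and to type $B_2$ for $d\ge6$.
\[
\begin{array}{|l||c|c|c|c|c|}
\hline
d&5&6&7&8&9\\ \hline\hline
\text{Chebyshev polynomials}&0.559&0.577&0.569&0.577&0.572\\ \hline
\text{polynomials in two variables}&0.707&0.637&0.628&0.619&0.615\\ \hline
\text{theorem~\ref{main}}&0.733&0.721&0.679&0.671&0.653\\ \hline
\end{array}
\]

\section{The limit of the construction.}\label{s6}

In this last section we show that little can be gained from other admissible pairs or other coefficients $c_i$, as long as $m$ is small compared with $n$.

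The critical points of $G\vert_Q$ are the eigenvectors of $G$ with respect to $q$ which lie on $Q$. Cartwright and Sturmfels \cite{CS} proved that a general form of degree $d\ge3$ in $m$ variables has exactly $((d-1)^m-1)/(d-2)$ eigenvectors up to scaling. Each line through the origin meets $Q$ in at most two points, and non-degenerate critical points persist under a small perturbation of $G$. So every admissible pair satisfies
\begin{equation}\label{eigen}
\frac12\,\#\Gamma\le\frac{(d-1)^m-1}{d-2}.
\end{equation}
Equality holds for all the pairs of sections~\ref{s3} and \ref{s4}.

\begin{thm}\label{limit}
For each large $n$, let $X_n\subset\PP^n$ be a Dickson hypersurface of degree $d$, defined by an admissible pair in $m(n)=o(n)$ variables and by arbitrary non-zero coefficients $c_i$. Then
\[
\limsup_{n\to\infty}\frac{\#{\rm Sing}(X_n)}{\Ar_n(d)}\le\frac{d-1}{d-2}\,\rho_0(d).
\]
\end{thm}
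\begin{proof}
We use the standard Fourier argument for inequalities of Littlewood--Offord type. Fix $t\in\Gamma$ and put $\eta(\xi)=(P(\xi)+2)/4\in\{0,1\}$. The equation in \eqref{level} prescribes the value of $\sum c_i\eta(\xi_i)$. Choose a $\Q$-linear map $\C\to\Q$ which sends every $c_i$ to a non-zero integer $e_i$. All the solutions then give the same integer $\sum e_i\eta(\xi_i)$. Their number is thus at most one of the coefficients of $\prod_i(a+bz^{e_i})$. By H\"older's inequality such a coefficient is at most
\[
\frac1{2\pi}\int_0^{2\pi}\prod_{i=1}^k\big\vert a+b\exp(\sqrt{-1}\,e_i\theta)\big\vert\,\dd\theta
\le I_k:=\frac1{2\pi}\int_0^{2\pi}\big\vert a+b\exp(\sqrt{-1}\,\theta)\big\vert^k\dd\theta.
\]
With $S_l$ as in the proof of proposition~\ref{gain}, we have $I_{2l}=(d-1)^{2l}\,\Prob(S_l=0)$. The sequence $I_k/(d-1)^k$ is decreasing, so lemma~\ref{llt} gives
\[
I_k\sim\frac{(d-1)^k}{\sigma\sqrt{2\pi k}}
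\]
for $k$ of either parity. By proposition~\ref{sing} and \eqref{eigen},
\[
\#{\rm Sing}(X_n)\le\frac{(d-1)^m}{d-2}\,I_k.
\]
Since $m+k=n+1$ and $k\sim n$, the right side is asymptotic to $\frac{d-1}{d-2}\,C_n(d)$. We conclude by \eqref{rho0}.
\end{proof}

\begin{rem}
For $d=6$ this upper bound equals the constant of theorem~\ref{main}. In general
\[
\frac{d^2-d+1}{(d-1)^2}=\Big(1-\frac1{(d-1)^3}\Big)\frac{d-1}{d-2}.
\]
The remaining factor would disappear if there were admissible pairs in arbitrarily many variables with equality in \eqref{eigen} and with rational critical values. We do not know whether such pairs exist for $d=5$ or for $d\ge7$.
\end{rem}

\end{document}
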